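# Which Prediction Markets Are Budget Additive?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A prediction market is *budget additive* if like-minded traders acting in turn achieve the same result as one trader holding all their money. Devanur, Dudík, Huang and Pennock proved that an *acute angles* condition is sufficient for this, and conjectured that it is necessary. We prove that a market is budget additive if and only if acute angles hold in the interior of the payoff polytope. This establishes the conjecture for every market maker whose prices stay in the polytope. For other market makers its literal statement can fail. We then determine which securities admit a budget additive market maker whose prices stay in the interior. They are exactly those whose payoff polytope is built from points and cross-polytopes by products and joins, and for all of them the logarithmic market scoring rule over the vertices works.

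## 1 INTRODUCTION

Suppose that a thousand people with \$10 each hold the same view of an election. If they trade one after another with an automated market maker, do they move the prices as far as one person with \$10,000 would? If not, the forecast depends on how wealth is divided among people who agree.

Devanur, Dudík, Huang and Pennock [4] call a market *budget additive* when the division does not matter. Their main theorem says that a market is budget additive if its Bregman perpendiculars make *acute angles* with the outcomes. They verify this condition for several markets, including the logarithmic market scoring rule (LMSR) on products of simplices, and they conjecture that it is necessary. We are not aware of later work on the conjecture.

Our first result, Theorem 4.2, is an exact characterization under the assumptions of [4]. It weakens their sufficient condition by imposing it only at interior prices, and shows that the weaker condition is necessary. It also gives a test that mentions neither beliefs nor budgets.

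A designer usually starts from the securities and asks whether *some* cost function makes them budget additive. Our second result, Theorem 5.1, answers this for *open* market makers, those whose prices stay interior, as the LMSR's do. Independent and conditional questions may be nested to any depth, and cross-polytopes are the only other building block. In particular, for securities with 0/1 payoffs, if the LMSR is not budget additive then no open market maker is.

**Proof overview and techniques.** An optimal trade is a Bregman projection onto a shrunken copy of the payoff polytope. To prove necessity, we precede a given trade by one whose worst-case outcomes form a facet of our choice. Additivity forces the worst-case outcomes of the given trade into that facet.

For the classification, we follow perpendiculars to the boundary and find that any two disjoint faces lie in opposite supporting hyperplanes. Such polytopes split into joins and products until they become centrally symmetric. A theorem of Hansen and Lima [9] identifies the symmetric pieces, and a rescaling argument excludes all but products of cross-polytopes.

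**Other related work.** Cost-function markets are developed in [1, 10], and the budget constraint is that of Fortnow and Sami [5]. The term "open" comes from Frongillo and Waggoner [6]. We take from [4] the optimality conditions, witness cones, perpendiculars, and the idea that nested tight faces make budgets add. Our condition (4.1) is a Bregman analogue of perfect centering [2, 7]. A related nesting property of Euclidean projections is characterized in [8]. Graphs without induced four-vertex paths, which we use in Appendix B, are a familiar tool for Hanner polytopes (see [12]).

## 2 PRELIMINARIES

**Costs and utilities.** Let $\Omega\subset\mathbb R^n$ be a finite set of at least two payoff vectors, and let $\mathcal M=\operatorname{conv}\Omega$. The cost $C:\mathbb R^n\to\mathbb R$ is convex and differentiable, with prices $p=\nabla C$ and conjugate $R=C^*$. As in [4], we assume $\mathcal M\subseteq\operatorname{dom}R$ and $\operatorname{ri}\mathcal M\subseteq\operatorname{ri}\operatorname{dom}R$. Put $\tilde{\mathcal M}=\mathcal M$ if $\mathcal M\subseteq\operatorname{ri}\operatorname{dom}R$, and $\tilde{\mathcal M}=\operatorname{ri}\mathcal M$ otherwise.

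The divergence $D(q,\nu)=C(q)+R(\nu)-q\cdot\nu$ is nonnegative, and is zero exactly when $p(q)=\nu$. Moving the state from $q$ to $q'$ has utility
$$U(q',\nu;q)=(q'-q)\cdot\nu-C(q')+C(q)=D(q,\nu)-D(q',\nu).$$
This is affine in $\nu$ and adds over consecutive trades. Moreover,
$$U(q',p(q);q)\le 0\le U(q',p(q');q),\tag{2.1}$$
with strict inequalities unless $p(q)=p(q')$.

We use three standard facts [11]. First, $R$ is continuous on $\mathcal M$. Second, $p^{-1}=\partial R$, and $R$ is strictly convex on convex subsets of the range of $p$. The third is the *projection rule*. Let $N$ be a closed convex set whose relative interior meets $\operatorname{ri}\operatorname{dom}R$. Then $\nu\in N$ minimizes $D(q,\cdot)$ on $N$ if and only if, for some $q'\in p^{-1}(\nu)$, it minimizes the linear function $q'-q$ on $N$. There is at most one such $\nu$.

**Budgets.** Fix a belief $\mu$. Let $\hat Q(B;q)$ be the set of maximizers of $U(q',\mu;q)$ subject to $U(q',\cdot\,;q)\ge -B$ on $\Omega$. A state $q$ is *arbitrage-free* if $q\in\hat Q(0;q)$.

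The market is *budget additive* if the following holds for all $\mu\in\tilde{\mathcal M}$, all arbitrage-free $q_0\in p^{-1}(\tilde{\mathcal M})$ and all $B,B'\ge0$: whenever $q\in\hat Q(B;q_0)$ and $q'\in\hat Q(B';q)$, we have $p(q),p(q')\in\tilde{\mathcal M}$ and $q'\in\hat Q(B+B';q_0)$. This is the definition in [4], as amended in its Appendix C.1.

By (2.1), a trade with budget zero does not change a price in $\mathcal M$. If that price is in $\operatorname{ri}\mathcal M$, the utility of the trade vanishes on $\mathcal M$. Hence states with prices in $\operatorname{ri}\mathcal M$ are arbitrage-free.

**Faces.** We treat faces as convex sets. The *carrier* $\operatorname{car}y$ is the smallest face containing $y$. For each facet, fix a *facet function*: an affine function that vanishes on the facet and has maximum 1 on $\mathcal M$. Every nonnegative affine function on $\mathcal M$ is a nonnegative combination of these.

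The space $X^\perp$ consists of the linear functions constant on a face $X$. The *witness cone* $\mathcal K(X)$ consists of those that attain their minimum over $\mathcal M$ at every point of $X$. Write $\mathcal K(y)=\mathcal K(\operatorname{car}y)$. If $y'\in\operatorname{car}y$, then $\mathcal K(y)\subseteq\mathcal K(y')$.

**Perpendiculars.** Let $X$ be a nonempty proper face, $x\in X$, and $\nu=p(q)\in\operatorname{ri}\mathcal M$. Put $A_\lambda=\operatorname{aff}X+\lambda(\nu-x)$. The *perpendicular to $X$ at $q$* sends $\lambda$ to the minimizer $\gamma(\lambda)$ of $D(q,\cdot)$ on $A_\lambda$, whenever this lies in $\operatorname{ri}\operatorname{dom}R$. Thus $\gamma(1)=\nu$.

## 3 OPTIMAL TRADES AS PROJECTIONS

We use the KKT conditions of [4, Lemma 3.1] in the following form.

**Lemma 3.1.** *A feasible $q'$ belongs to $\hat Q(B;q)$ if $p(q')=(1-t)\mu+ty$ for some $t\in[0,1)$ and $y\in\mathcal M$ such that $t=0$ or $U(q',y;q)=-B$. For $B>0$ the converse holds.*

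*Proof.* Stationarity reads $p(q')=(\mu+\sum\lambda_\omega\omega)/(1+\sum\lambda_\omega)$, with multipliers $\lambda_\omega\ge0$ supported on tight constraints. For $B>0$, the state $q$ is strictly feasible. ∎

In particular, optimal trades keep prices in $\tilde{\mathcal M}$ when $\mu\in\tilde{\mathcal M}$.

For $\mu\in\tilde{\mathcal M}$, $t\in(0,1)$ and any state $q$, define
$$y_t(q)=\operatorname*{argmin}_{y\in\mathcal M}D\bigl(q,(1-t)\mu+ty\bigr).$$
The minimizer is unique, hence jointly continuous in $(\mu,t,q)$. Call $q'$ a *$t$-step from $q$* if, for some $y\in\mathcal M$,
$$p(q')=(1-t)\mu+ty\quad\text{and}\quad q'-q\in\mathcal K(y).$$
By the projection rule, $t$-steps exist, and necessarily $y=y_t(q)$.

**Lemma 3.2.** *If $q_1$ is a $t$-step from $q$ and $y_s(q_1)\in\operatorname{car}y_t(q)$, then $y_s(q)=y_s(q_1)$.*

*Proof.* Let $q_2$ be an $s$-step from $q_1$. Both $q_2-q_1$ and $q_1-q$ lie in $\mathcal K(y_s(q_1))$, so $q_2$ is an $s$-step from $q$. ∎

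## 4 BUDGET ADDITIVITY

**Definition 4.1.** *Interior acute angles* hold if every perpendicular as above satisfies
$$p^{-1}(\gamma(\lambda))\cap[q+\mathcal K(X)]\neq\emptyset$$
whenever $\lambda\ge1$ and $\gamma(\lambda)\in\operatorname{ri}\mathcal M$.

The condition in [4, Definition 5.1] makes this demand for all starting prices in $\tilde{\mathcal M}$, and also after the perpendicular has left $\mathcal M$.

**Theorem 4.2 (Characterization of budget additivity).** *The following are equivalent.*

*(a) The market is budget additive.*

*(b) Interior acute angles hold.*

*(c) For any states $q,q'$ with distinct prices in $\operatorname{ri}\mathcal M$, the maximum of $\ell(p(q'))/\ell(p(q))$ over facet functions $\ell$ is attained by one that vanishes at all outcomes minimizing $(q'-q)\cdot\omega$.*

*If they hold, then every perpendicular satisfies*
$$\gamma(\lambda)\in\lambda\nu+(1-\lambda)X\qquad\text{whenever }\lambda>0\text{ and }\gamma(\lambda)\in\operatorname{ri}\mathcal M.\tag{4.1}$$

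In words, (c) says that some nonnegative bundle whose price grows by the largest factor pays nothing in the worst outcomes of the trade.

If all prices lie in $\mathcal M$, as in the construction of [1], then $\operatorname{dom}R=\mathcal M$ and the two acute angles conditions coincide. This gives:

**Corollary 4.3.** *The conjecture of [4] holds whenever all prices lie in $\mathcal M$.*

**Example 4.4 (The literal conjecture fails).** Let $\Omega=\{0,1\}^2$ and
$$R(\nu)=\tfrac12\|\nu\|^2+\max\{0,\,2\nu_1-\nu_2-3\}^2.$$
Near $\mathcal M$ this is the conjugate of the quadratic cost. So (b) holds by [4, Corollary 5.4], and the market is budget additive. The perpendicular to $X=\{0\}$ at $q=(\frac12,\frac12)$ is the diagonal. The only state with price $(6,6)$ is $(18,0)$, which is not in $q+\mathcal K(X)=q+\mathbb R^2_{\ge0}$. Thus the acute angles condition of [4] fails.

**Corollary 4.5.** *The quadratic cost $\frac12\|q\|^2$ is budget additive if and only if $\mathcal M$ has no obtuse dihedral angle.*

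*Proof.* Let $\pi_X$ be orthogonal projection onto $\operatorname{aff}X$. Condition (b) says that $\nu-\pi_X\nu\in\mathcal K(X)$ for all $\nu\in\mathcal M$. For $X$ of codimension two, this means that the dihedral angle is not obtuse.

Conversely, a polytope with no obtuse dihedral angle is an orthogonal product of simplices [3]. The inner normals of the facets containing $X$ are then independent, with pairwise nonpositive inner products. The inverse of their Gram matrix is therefore entrywise nonnegative. The vector $\nu-\pi_X\nu$ lies in their span and has nonnegative inner product with each, so it is a nonnegative combination of them. ∎

### 4.1 Proof of Theorem 4.2

We use an intermediate nesting property.

**(N)** If $\mu\in\operatorname{ri}\mathcal M$, $y\in\mathcal M$, $0<s<t<1$ and $p(q)=(1-t)\mu+ty$, then $y_s(q)\in\operatorname{car}y$.

**Part 1: (a) implies (N).** Let $\ell$ be a facet function with $\ell(y)=0$, and put $y'=y_s(q)$. We must show that $\ell(y')=0$.

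Let $q'$ be an $s$-step from $q$. Its price differs from $p(q)$, since $\ell(p(q'))\ge(1-s)\ell(\mu)>\ell(p(q))$. By (2.1), its worst-case loss $B'=-U(q',y';q)$ is positive, and $q'-q$ is nonconstant on $\mathcal M$. Lemma 3.1 gives $q'\in\hat Q(B';q)$.

For small $\varepsilon>0$, the minimizer of $D(q-\varepsilon\nabla\ell,\cdot)$ on $\mathcal M$ is near $p(q)$, so it lies in $\operatorname{ri}\mathcal M$. The projection rule gives a state $q_0$ with this price such that $q-q_0-\varepsilon\nabla\ell$ is constant on $\mathcal M$. Thus $q_0$ is arbitrage-free, and
$$U(q,\cdot\,;q_0)=\varepsilon\ell-B\quad\text{on }\mathcal M$$
for some constant $B$. By (2.1), $B\ge0$, and by Lemma 3.1, $q\in\hat Q(B;q_0)$.

Additivity gives $q'\in\hat Q(B+B';q_0)$. Since $y'$ is a boundary point, $p(q')\ne\mu$. So Lemma 3.1 yields $y''\in\mathcal M$ on the ray from $\mu$ through $p(q')$ with
$$-B-B'=U(q',y'';q)+\varepsilon\ell(y'')-B.$$
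Hence $\ell(y'')=0$. Both $y'$ and $y''$ are boundary points on this ray, so $y'=y''$.

**Part 2: (b) implies (N).** This adapts the path construction of [4]. We induct on the dimension of $X=\operatorname{car}y$, which we may assume is a proper face. For $r\in[s,t]$, let $\bar y_r$ minimize $D(q,(1-r)\mu+rx)$ over $x\in X$. It is continuous in $r$, and $\bar y_t=y$.

If $\bar y_r\in\operatorname{ri}X$, then $(1-r)\mu+r\bar y_r=\gamma\bigl(\frac{1-r}{1-t}\bigr)$, and (b) gives $y_r(q)=\bar y_r$. So we are done if $\bar y_s\in\operatorname{ri}X$.

Otherwise take the largest $r$ with $\bar y_r\notin\operatorname{ri}X$. By continuity $y_r(q)=\bar y_r$, which finishes the proof if $r=s$. If $r>s$, let $q_1$ be an $r$-step from $q$. Induction and Lemma 3.2 give $y_s(q)=y_s(q_1)\in\operatorname{car}\bar y_r\subseteq X$.

**Part 3: (N) implies (c).** Let $X$ be the face minimizing $q'-q$, and take $y'\in\operatorname{ri}X$. For small $s>0$, define $\mu\in\operatorname{ri}\mathcal M$ by $p(q')=(1-s)\mu+sy'$. Then $y'=y_s(q)$.

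Write $p(q)=(1-t)\mu+ty$ with $y$ on the relative boundary. For small $s$ we have $s<t<1$. A facet function vanishing at $y$ maximizes $\ell(\mu)/\ell(p(q))$, because all these ratios are at most $1/(1-t)$. By (N) it vanishes on $X$. Now let $s\to0$, so that $\mu\to p(q')$. Since there are finitely many facets, (c) follows.

**Part 4: (c) implies that the multipliers are monotone.** We show that for all $\mu\in\tilde{\mathcal M}$, all states $q$, all $0<s\le t<1$ and all affine $f\ge0$ on $\mathcal M$,
$$\frac{s}{1-s}f(y_s(q))\le\frac{t}{1-t}f(y_t(q)).\tag{4.2}$$
By continuity we may assume $\mu\in\operatorname{ri}\mathcal M$. Let $q_1$ be a $t$-step from $q$, and $q_2$ an $s$-step from $q_1$. Then
$$f(p(q_2))\le\frac{1-s}{1-t}f(p(q_1)).$$
This is trivial if the prices agree. Otherwise it holds for facet functions vanishing at $y_s(q_1)$, hence by (c) for all facet functions, and hence for $f$.

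Rearranging gives (4.2) with $y_s(q_1)$ in place of $y_s(q)$. In particular $y_s(q_1)\in\operatorname{car}y_t(q)$, so the two points coincide by Lemma 3.2. Note that (4.2) implies (N).

**Part 5: (4.2) implies (b) and (4.1).** Let $\lambda>1$ and $\nu'=\gamma(\lambda)\in\operatorname{ri}\mathcal M$. Take $y'\in\operatorname{ri}X$ and a small $s>0$. Define $\mu\in\operatorname{ri}\mathcal M$ and $t$ by
$$\nu'=(1-s)\mu+sy',\qquad 1-t=(1-s)/\lambda.$$
The set $(1-t)\mu+tX$ has affine hull $A_1$. Let $\nu''=(1-t)\mu+ty''$ minimize $D(q,\cdot)$ on this set. Choose $q_1\in p^{-1}(\nu'')$ such that $y''$ minimizes $q_1-q$ on $X$.

Let $q_2$ be an $s$-step from $q_1$. By (N), $y_s(q_1)\in\operatorname{car}y''$, so this point minimizes $q_2-q$ on $X$. Hence $p(q_2)$ minimizes $D(q,\cdot)$ on $(1-s)\mu+sX$, which means $p(q_2)=\nu'$.

It follows that $y'\in\operatorname{car}y''$, so $y''\in\operatorname{ri}X$. Then $\nu''$ is the minimizer on all of $A_1$, that is, $\nu''=\nu$. We may therefore choose $q_1=q$, and then $q_2\in q+\mathcal K(X)$. This proves (b).

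Letting $s\to0$ in $\nu=(1-t)\mu+ty''$ gives (4.1) for $\lambda>1$. For $\lambda<1$, apply this to the perpendicular at a state in $p^{-1}(\gamma(\lambda))\cap(q+X^\perp)$, on which $\nu$ has parameter $1/\lambda$.

**Part 6: (4.2) implies (a).** Let $q\in\hat Q(B;q_0)$ and $q'\in\hat Q(B';q)$. Then $q'$ is feasible from $q_0$ with budget $B+B'$. It is optimal if $p(q')=\mu$. It is also optimal if $B'=0$, since it is at least as good as $q$.

Otherwise Lemma 3.1 shows that $q'$ is an $s$-step from $q$ with $U(q',y_s(q);q)=-B'$. Put $f=B+U(q,\cdot\,;q_0)$, which is nonnegative on $\mathcal M$. By Lemma 3.1 it suffices to show that $f(y_s(q))=0$.

If $B>0$, then $p(q)=(1-t)\mu+ty$ with $t=0$ or $f(y)=0$. Put $u=U(q',\mu;q)$. By (2.1),
$$(1-t)u-tB'\le0\le(1-s)u-sB'.$$
Thus $t\ge s>0$ and $y=y_t(q)$, and (4.2) gives $f(y_s(q))=0$.

If $B=0$, then $f(\mu)=0$ because $q_0$ is arbitrage-free. For $\mu\in\operatorname{ri}\mathcal M$ this forces $f=0$ on $\mathcal M$. Boundary beliefs are treated in Appendix A. ∎

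## 5 CLASSIFYING OPEN MARKETS

A cost is *open* if all its prices lie in $\operatorname{ri}\mathcal M$. The main example is the LMSR, or log-partition cost, $C(q)=\ln\sum_{\omega}e^{q\cdot\omega}$.

A *cross-polytope* is $\operatorname{conv}\{\pm e_1,\dots,\pm e_d\}$. The *join* of two polytopes is the convex hull of copies of them in skew affine subspaces. Let $\mathcal T$ be the smallest class that contains points and cross-polytopes and is closed under products, joins and affine isomorphisms.

A product runs two markets on logically independent questions. A join trades an event, one market conditional on that event, and another conditional on its complement.

**Theorem 5.1 (Classification).** *The following are equivalent.*

*(i) Some open cost is budget additive for $\Omega$.*

*(ii) The LMSR over the vertices of $\mathcal M$ is budget additive.*

*(iii) $\mathcal M\in\mathcal T$.*

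If $\Omega\subseteq\{0,1\}^n$, every outcome is a vertex, so the theorem says exactly when the usual LMSR is budget additive.

Call a polytope *separated* if, for any disjoint faces $X$ and $Y$, some affine function from the polytope to $[0,1]$ is 0 on $X$ and 1 on $Y$. This property passes to faces, and we will see that (i) implies it.

**Example 5.2 (Impossibility).** The polygons in $\mathcal T$ are triangles and parallelograms. So no open cost is budget additive for the mean–variance market of [4], with payoffs $(x,x^2)$ for $x=0,\dots,538$.

The same holds for bets of the form "candidate $i$ finishes in position $j$" with at least three candidates. With three, any two permutation matrices span an edge, and the even and odd matrices have the same sum. So an edge of even permutations cannot be separated from an edge of odd ones. With more candidates, this polytope is a face.

**Example 5.3 (Openness is needed).** The trapezoid $\{0\le y\le1,\ 0\le x\le1+y\}$ is not in $\mathcal T$. Let $R=\frac{x^2}{2(1+y)}+y\ln y$ on it, and $R=\infty$ elsewhere. With $t=x/(1+y)$, the Hessian is $(dx-t\,dy)^2/(1+y)+dy^2/y$.

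Condition (b) holds at facets by monotonicity of $p$. At a vertex $v$, it suffices that $e^\top\nabla^2R(\nu)(\nu-v)\ge0$ for both edge vectors $e$ leaving $v$. For the two edges going up from the bottom vertices, this equals $1-\frac{t^2}{1+y}$ or $1-\frac{(1-t)^2}{1+y}$. In the other six cases both terms of the Hessian contribute nonnegatively. So this market is budget additive. Theorem 4.2 covers such non-open costs, but we do not classify the polytopes that admit them.

### 5.1 Proof of Theorem 5.1

Clearly (ii) implies (i). An open cost has $\operatorname{dom}R=\mathcal M$, so we may work in the affine hull and take $\mathcal M$ full-dimensional. By the projection rule, $\gamma(\lambda)$ is defined and interior whenever $A_\lambda$ meets $\operatorname{int}\mathcal M$.

**Part 1: (iii) implies (ii).** Take expectations over the vertices, with probabilities proportional to $e^{q\cdot\omega}$. For any face $X$, let $V_X$ be the space of affine functions vanishing on $X$, and let $f_X$ minimize $\mathbb E(f-1)^2$ over $V_X$.

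For nonempty $X$, the normal equations give $1-\mathbb Ef_X=\mathbb E(1-f_X)^2>0$. They also show that $\hat f_X=f_X/(1-\mathbb Ef_X)$ is the unique element of $V_X$ with
$$\operatorname{Cov}(\hat f_X,g)=\mathbb Eg\qquad\text{for all }g\in V_X.\tag{5.1}$$

The states $q_\lambda\in q+X^\perp$ along a perpendicular solve $\mathbb E_{q_\lambda}g=\lambda\,\mathbb E_qg$ for $g\in V_X$. Implicit differentiation gives $\lambda\dot q_\lambda=\nabla\hat f_X$, computed at $q_\lambda$. So (b) follows if $f_X\ge0$ on $\mathcal M$ for all $q$ and $X$. This is trivial for $X=\emptyset$ and $X=\mathcal M$. For the other faces we induct over $\mathcal T$.

*Products.* The factors are independent, so (5.1) gives $\hat f_{X_1\times X_2}=\hat f_{X_1}+\hat f_{X_2}$.

*Joins.* An affine function on a join is an arbitrary pair of affine functions on its two parts. The conditional distribution on each part is again an LMSR distribution. So the least-squares problem splits into those of the parts.

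*Cross-polytopes.* By symmetry, let $X=\operatorname{conv}\{e_1,\dots,e_k\}$. Then
$$f_X=c(1-x_1-\dots-x_k)+\sum_{j>k}a_jx_j.$$
Minimizing over $a_j$ gives
$$a_j=(1-c)\,\frac{\Pr(e_j)-\Pr(-e_j)}{\Pr(e_j)+\Pr(-e_j)}.$$
The remaining objective is $\alpha(2c-1)^2+\beta(c-1)^2$ with $\alpha>0$ and $\beta\ge0$. Thus $\frac12\le c\le1$ and $|a_j|\le1-c\le c$, so $f_X\ge0$.

**Part 2: (i) implies that $\mathcal M$ is separated.** Let $X,Y$ be disjoint nonempty faces. Consider the perpendicular to $X$ at a state $q$ with price $\nu$. Let $\Lambda\in(1,\infty)$ be the supremum of those $\lambda$ for which $A_\lambda$ meets $\operatorname{int}\mathcal M$. For $1\le\lambda<\Lambda$, choose $q_\lambda\in q+\mathcal K(X)$ with price $\gamma(\lambda)$.

Along a sequence $\lambda\uparrow\Lambda$, these prices converge to a boundary point $\nu^*$. Openness forces $\|q_\lambda\|\to\infty$, and we may assume that $q_\lambda/\|q_\lambda\|$ converges to a unit vector $u\in\mathcal K(X)$. The point $\gamma(\lambda)$ maximizes $q_\lambda\cdot x-R(x)$, and $R$ is bounded on $\mathcal M$. Hence $\nu^*$ maximizes $u$ on $\mathcal M$. By (4.1),
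$$\nu=\theta\nu^*+(1-\theta)x^*,\qquad \theta=1/\Lambda,\quad x^*\in X.$$

Now let $\nu$ tend to a point $y\in\operatorname{ri}Y$, and pass to limits of $\theta,\nu^*,x^*$ and $u$. If the limiting $\theta$ were below 1, then $x^*$ would lie in $X\cap Y$. So $y=\nu^*$. Thus $u$ is minimized on $X$ and maximized on $Y$, and an affine rescaling gives the required function.

**Part 3: The structure of separated polytopes.** *Hanner polytopes* are built from $[-1,1]$ by products and by free sums $H\oplus H'=\operatorname{conv}\bigl((H\times0)\cup(0\times H')\bigr)$. Appendix B proves the following.

**Proposition 5.4.** *Up to affine isomorphism, a separated polytope of positive dimension is a join of two proper faces, a product of two proper faces, or a Hanner polytope.*

**Part 4: Excluding the remaining Hanner polytopes.** Let $\Pi=\{w\in\mathbb R^3:|w_1|,|w_2|\le w_3\le1\}$ be the square pyramid. An *obstruction* in a polytope is a face $F$ and an affine map $\phi=(\phi_1,\phi_2,\phi_3)$ such that:

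- $\phi$ maps $F$ bijectively onto $\Pi$;
- for $i=1,2$, each of $2-\phi_3\mp\phi_i$ is nonnegative on the polytope and vanishes on a facet $Y_i^\pm$;
- all four faces $Y_1^\pm\cap Y_2^\pm$ have codimension two.

Appendix C proves the following.

**Proposition 5.5.** *If $\mathcal M$ has an obstruction, then no open cost is budget additive.*

It remains to show that a separated polytope $P$ with no obstruction lies in $\mathcal T$. An obstruction in a factor extends to a product, by composing $\phi$ with the projection. An obstruction in one part of a join extends by setting $\phi=(0,0,2)$ on the other part.

By induction and Proposition 5.4, we may therefore assume that $P$ is a free sum of at least two Hanner polytopes, each a segment or a nontrivial product. If all summands have dimension at most two, then $P$ is affinely a cross-polytope. Otherwise $P=(H_1\times H_2)\oplus H_3$, where the $H_i$ are Hanner polytopes and $\dim H_1\ge2$.

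Each facet of a Hanner polytope has the form $\{\alpha=1\}$, with $\alpha$ linear and equal to $\pm1$ at every vertex. For $i=1,2$, choose an edge $E_i$ of $H_i$ and such an $\alpha_i$ that is nonconstant on it. Choose $\alpha_3$ for $H_3$, and a vertex $v$ with $\alpha_3(v)=-1$. The proper faces of a free sum are the joins of proper faces of its summands. Hence
$$F=\operatorname{conv}\bigl((E_1\times E_2)\cup\{v\}\bigr),\qquad\phi=(\alpha_1,\alpha_2,1+\alpha_3)$$
is an obstruction, a contradiction. ∎

## A ZERO BUDGET AND BOUNDARY BELIEFS

We finish Part 6 of Section 4.1. Here $\tilde{\mathcal M}=\mathcal M$, the state $q_0$ is arbitrage-free, and $f=D(q_0,\cdot)-D(q,\cdot)\ge0$ on $\mathcal M$. We must show that $f(y_s(q))=0$.

Let $\delta(t)$ be the minimum of $D(q_0,\cdot)$ on $(1-t)\mu+t\mathcal M$. Let $q_t$ be a $t$-step from $q_0$, with worst-case loss $B_t$, which is nonnegative by (2.1). Then
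$$0\le\delta(t)=(1-t)\,U(q_t,\mu;q_0)-tB_t.$$
Since $U(q_t,\mu;q_0)\le D(q_0,\mu)$, we get $B_t\to0$ as $t\uparrow1$.

The states $q_t\in\partial R(\mathcal M)$ are bounded modulo linear functions constant on $\operatorname{dom}R$, by [11, Theorem 24.7] applied in the affine hull. Such functions affect no utility, so we may take the $q_t$ bounded. Their limit points are feasible with budget zero. As $q_0$ is arbitrage-free, $\limsup U(q_t,\mu;q_0)\le0$. Thus $\delta(t)=o(1-t)$.

For $\eta\in(0,1]$, put $q^\eta=q+\eta(q_0-q)$. Up to a constant, $D(q^\eta,\cdot)$ equals $D(q,\cdot)+\eta f$, which lies between $\eta f$ and $D(q_0,\cdot)$ on $\mathcal M$. Hence $\eta\,t\,f(y_t(q^\eta))\le\delta(t)$. Letting $t\uparrow1$ in (4.2) gives $f(y_s(q^\eta))=0$. Now let $\eta\to0$. ∎

## B PROOF OF PROPOSITION 5.4

Let $P$ be separated and full-dimensional, and let $L$ be its set of facet functions. An *event* is an affine function with values in $\{0,1\}$ at the vertices. Write $g\perp h$ if $g+h\le1$ on $P$.

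Separating a facet from each vertex outside it shows that every $\ell\in L$ is an event. Distinct members of $L$ are incomparable. Every nonzero event $g$ is a sum of members of $L$: its zero set lies in some facet $\{\ell=0\}$, so $g-\ell$ is again an event.

We need three consequences of separation.

**(S1)** *An event on a face extends to an affine map $P\to[0,1]$.* To see this, separate its two level sets.

**(S2)** *If $v,v'\in P$, $\ell\in L$ and $\ell(v)=\ell(v')$, then $v'-v=w'-w$ for some $w,w'$ in the facet $\{\ell=0\}$.* For $v'\ne v$, write $v'-v=t(y-x)$ with $x,y$ in the facet and $t>0$ least. The carriers of $x$ and $y$ are disjoint, since removing a small multiple of a common point would reduce $t$. Separating them gives $t\le1$. Take $w=x$ and $w'=x+t(y-x)$.

**(S3)** *Let $a\in L$, let $k$ be an event with $a\not\perp k$, and let $v$ be a vertex with $a(v)=1$ and $k(v)=0$. Then there are $w,v',w'\in P$ with*
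$$v-w=v'-w',\qquad a(w)=k(w)=0,\qquad k(v')=k(w')=1.$$
Choose a vertex $v'$ with $a(v')=k(v')=1$ and apply (S2) to $a$. Then $k(w')-k(w)=1$, as required.

Let $G$ be the graph on $L$ with adjacency $\perp$.

**Part 1: $G$ has no induced path on four vertices.** Suppose that $a,b,c,d$ is such a path. On the face $\{b+c=1\}$, the function $c-a+d$ is an event: it equals $1-a$ where $c=1$, and $d$ where $b=1$. Extend it by (S1) to $m:P\to[0,1]$.

Let $v$ be a vertex with $a(v)=1$. If $c(v)=1$, then $m(v)=0$. Otherwise (S3) with $k=c$ gives
$$m(v)-m(w)=m(v')-m(w')=a(w')-a(v')=-1,$$
so again $m(v)=0$. In the same way, $d(v)=1$ implies $m(v)=1$. Hence $a\perp d$, a contradiction.

**Part 2: Components and joins.** Let $\Gamma$ be a component of $G$, and let $a\in\Gamma$. Decomposing $1-a$ expresses 1 as a sum of members of $\Gamma$. In particular $|\Gamma|\ge2$.

A connected graph on at least two vertices with no induced four-vertex path has a disconnected complement [13]. So $\Gamma$ splits into nonempty sets $\Gamma_1,\Gamma_2$ with all cross pairs adjacent. Let $k$ be the sum of the terms from $\Gamma_1$ in our expression for 1. At each vertex exactly one term equals 1, so
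$$\ell\le k\quad(\ell\in\Gamma_1),\qquad \ell\le1-k\quad(\ell\in\Gamma_2).\tag{B.1}$$

If $\Gamma=L$, then every facet function is constant along a direction common to the faces $\{k=0\}$ and $\{k=1\}$. There is no such nonzero direction, so $P$ is the join of these two faces.

**Part 3: Products.** Suppose that $\Gamma\ne L$ and $|\Gamma|\ge3$. Let $a\in\Gamma$ and $c\in L\setminus\Gamma$, and let $F$ be the facet $\{c=0\}$.

*Every vertex $v$ agrees with some point of $F$ on all members of $\Gamma$.* We may assume $c(v)=1$ and, by symmetry, $k(v)=0$. By (B.1), $c\not\perp k$, so (S3) gives a point $w\in F$. Members of $\Gamma_1$ vanish at $v$ and $w$. Members of $\Gamma_2$ vanish at $v'$ and $w'$, so they too agree at $v$ and $w$.

*The face $\{a=c=0\}$ has codimension two.* It lies in a facet of $F$, say $F\cap\{e=0\}$ with $e\in L\setminus\{c\}$. Then $e\le a$ on $F$, and we show that $e=a$.

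If $1-a$ were in $L$, incomparability would give $\Gamma=\{a,1-a\}$. So there are $b_1,b_2\in\Gamma$ with $a+b_1+b_2\le1$. Choose a vertex $v$ with $c(v)=1$ and $e(v)=0$, and choose $i$ with $b_i(v)=0$. By (S1), the event $e+b_i$ on $F$ has an extension $e+b_i+tc$ with values in $[0,1]$. Evaluating at $v$ gives $t\ge0$. Hence $e\perp b_i$, and $e\in\Gamma$. The first claim now gives $e\le a$ on $P$, so $e=a$.

*No edge changes both a member of $\Gamma$ and a member of $L\setminus\Gamma$.* Suppose that $c\notin\Gamma$ rises along such an edge. Some $a\in\Gamma$ falls, since if $a'\in\Gamma$ rises then a summand of $1-a'$ falls. The edge is disjoint from $\{a=c=0\}$. By the second claim, the function separating them is a linear combination of $a$ and $c$, so it is $a+c$. Thus $a\perp c$, a contradiction.

Let $W_1$ and $W_2$ be the common kernels of the linear parts of $\Gamma$ and of $L\setminus\Gamma$. They are proper subspaces with $W_1\cap W_2=0$. Their union contains all edge directions, so they span the whole space. Each facet inequality involves only one summand of $W_1\oplus W_2$, so $P$ is a product.

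**Part 4: Central symmetry.** In the remaining case every component has two members, so $1-\ell\in L$ for all $\ell\in L$. Choose vertices $v,v'$ that differ on as many members of $L$ as possible.

If they agree on some $\ell$, we may assume that both values are 1. Apply (S2). Any vertex of $\operatorname{car}w'$ differs from $v$ on $\ell$, and also wherever $v'$ does, a contradiction. So every facet function equals $\frac12$ at the midpoint of $v$ and $v'$. Taking this as the origin, we have $P=-P$.

Hansen and Lima [9] proved that if any three pairwise intersecting closed balls in a finite-dimensional real normed space have a common point, then its unit ball is a linear image of a Hanner polytope. We check this hypothesis for the norm with unit ball $P$.

Let the balls have centers $x_i$ and radii $r_i$. Maximize $t$ over the pairs $(x,t)$ satisfying
$$\|x-x_3\|\le t,\qquad \|x-x_i\|\le r_i+r_3-t\quad(i=1,2).$$
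This set is compact and convex, and contains $(x_3,0)$. So it suffices to show that the maximum is at least $r_3$.

Suppose not, and put $y_i=(x_i-x)/(r_i+r_3-t)\in P$ at a maximizer. If the carriers of $y_1$ and $y_2$ shared a point $v$, then $(x+\eta v,t+\eta)$ would be feasible for small $\eta>0$. So they are disjoint, and some functional of norm one is $1$ at $y_1$ and $-1$ at $y_2$. This gives $\|x_1-x_2\|>r_1+r_2$, a contradiction. ∎

## C PROOF OF PROPOSITION 5.5

Suppose that an open cost is budget additive and that $(F,\phi)$ is an obstruction. For $\epsilon\in\{\pm1\}^2$, put
$$w_0=(0,0,\tfrac12),\qquad d_\epsilon=(\epsilon_1,\epsilon_2,\tfrac12),\qquad z_\epsilon=(\epsilon_1,\epsilon_2,-1).$$
For a symmetric matrix $N$,
$$d_\epsilon^\top Nz_\epsilon=N_{11}+N_{22}-\tfrac12N_{33}+2\epsilon_1\epsilon_2N_{12}-\tfrac12\epsilon_1N_{13}-\tfrac12\epsilon_2N_{23}.$$
So these four quantities vanish exactly when
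$$N\text{ is diagonal and }N_{11}+N_{22}=\tfrac12N_{33}.\tag{C.1}$$

**Part 1: Pushing prices towards $F$.** Let $h$ be affine, nonnegative on $\mathcal M$, and zero there exactly on $F$. For $T>0$, define
$$R_T(w)=\min\{R(\nu)+Th(\nu):\phi(\nu)=w\}.$$
Then $\xi\in\partial R_T(w)$ if and only if the state $q=\sum_i\xi_i\nabla\phi_i-T\nabla h$ satisfies $\phi(p(q))=w$. In that case $p(q)$ attains the minimum. In particular, $R_T$ is strictly convex on $\operatorname{int}\Pi$. For $w\in\Pi$, comparison with the point of $F$ over $w$ gives $h(p(q))=O(1/T)$, uniformly, because $R$ is bounded on $\mathcal M$.

Put $r=T^{-1/2}$ and fix $\tau\ne0$. Let $w=w_0+O(r)$ and $\xi\in\partial R_T(w)$, with state $q$ and price $\nu$. Let $Y$ be one of the four facets or four codimension-two faces of the obstruction. Consider the perpendicular to $Y$ at $q$, at parameter $\lambda=1-r\tau$.

The flat $A_\lambda$ is a union of fibers of $\phi$. For large $T$ its image meets $\operatorname{int}\Pi$, so it meets $\operatorname{int}\mathcal M$. By (4.1),
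$$\gamma(\lambda)=\nu+r\tau(y-\nu)\quad\text{for some }y\in Y.$$
This is the price of a state in $q+Y^\perp$, and $Y^\perp$ lies in the span of the $\nabla\phi_i$. So at $w'=\phi(\gamma(\lambda))$ there is a subgradient $\xi'$ of $R_T$ such that $\xi'-\xi$ is constant on $\phi(Y)$.

Since $w'\in\Pi$, both $h(\nu)$ and $h(\gamma(\lambda))$ are $O(1/T)$. Thus $h(y)=O(r)$, and $y$ approaches $Y\cap F$ uniformly. The map $\phi$ sends $Y\cap F$ to a base vertex of $\Pi$ if $Y$ has codimension two, and to a base edge if $Y$ is a facet.

**Part 2: Rescaling.** Subtract a supporting affine function at 0 from $a\mapsto R_T(w_0+ra)$, and multiply by a positive constant, to obtain a convex function $\rho_T$ with
$$\rho_T\ge0,\qquad\rho_T(0)=0,\qquad\max_{\|a\|\le1}\rho_T(a)=1.$$
For fixed $\tau\ne0$, Part 1 gives the following as $T\to\infty$, uniformly over $\|a\|\le2$ and $\xi\in\partial\rho_T(a)$.

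**(V)** For each $\epsilon$, there are $a'=a+\tau d_\epsilon+o(1)$ and $\xi'\in\partial\rho_T(a')$ with $(\xi'-\xi)\cdot z_\epsilon=0$.

**(E)** There are $\eta\in[-1,1]$, $a'=a+\tau(1,\eta,\frac12)+o(1)$ and $\xi'\in\partial\rho_T(a')$ with $(\xi'-\xi)\cdot(1,0,-1)=0$. The same holds with the first two coordinates exchanged.

**Part 3: Compactness.** Let $b$ be a unit vector. The matrix $bb^\top$ does not satisfy (C.1), so for some $\epsilon$ both $b\cdot d_\epsilon$ and $b\cdot z_\epsilon$ are nonzero. Choose $\tau$ and $\sigma$ such that $b+\tau d_\epsilon$ and $b+\sigma z_\epsilon$ lie in the open unit ball.

Since $0\le\rho_T\le1$ on that ball, the subgradients are uniformly bounded on its compact subsets. By (V), $\xi\cdot z_\epsilon$ is therefore bounded for $a$ near $b$, $\xi\in\partial\rho_T(a)$ and large $T$. The inequality
$$\rho_T(a)\le\rho_T(a+\sigma z_\epsilon)-\sigma\,\xi\cdot z_\epsilon$$
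then bounds $\rho_T$ near $b$.

By compactness of the sphere, the $\rho_T$ are eventually uniformly bounded on an open ball of radius greater than 1. A subsequence converges there, locally uniformly, to a convex function $\rho\ge0$ with $\rho(0)=0$ and $\max_{\|a\|\le1}\rho(a)=1$.

**Part 4: The limit vanishes.** If $a_T\to a$ and $\rho$ is differentiable at $a$, then subgradients of $\rho_T$ at $a_T$ converge to $\nabla\rho(a)$ [11, Theorem 24.5]. So for each $\tau$, (V) gives
$$z_\epsilon\cdot\nabla\rho(a+\tau d_\epsilon)=z_\epsilon\cdot\nabla\rho(a)$$
for almost every $a$ such that both points are in the ball. Hence the distributional Hessian of $\rho$ satisfies (C.1).

Because this Hessian is diagonal, every third derivative with two distinct indices vanishes. Differentiating the equation in (C.1) shows that the other third derivatives vanish too. Thus $\rho(a)=\frac12a^\top Na$ for a constant matrix $N$ satisfying (C.1).

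Finally, (E) with $a=0$ and $\tau=\frac12$ gives $N_{11}=\frac12N_{33}=N_{22}$. Together with (C.1), this forces $N=0$, contradicting $\max_{\|a\|\le1}\rho(a)=1$. ∎
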